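\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bz{\mathbf{z}}
\newcommand\bv{\mathbf{v}}
\newcommand\bw{\mathbf{w}}
\newcommand\ty{\widetilde{\by}}
\newcommand\tw{\widetilde{\bw}}
\newcommand\us{\mathbf{s}}
\newcommand\KK{\mathcal{K}}
\newcommand\hl{\widehat{\lambda}_2}
\newcommand\ho{\widehat{\omega}_2}
\newcommand\ee{\varepsilon}
\newcommand\Adj{\mathrm{Adj}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\Sturm{\mathit{Sturm}}
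\newcommand\AND{\quad\textrm{and}\quad}
\newcommand\norm[1]{\|#1\|}
\newcomm\mat[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title[Numbers with a large uniform exponent]{Numbers with a large uniform exponent of approximation in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The uniform exponent $\ho(\xi)$ of a transcendental real number lies between $2$ and $\gamma^2=2.618\cdots$. The Sturmian constructions give only countably many numbers with $\ho(\xi)>2.387$. We show that this is a limitation of those constructions. By modifying the Fibonacci word at sparse times, we obtain uncountably many numbers with $\ho(\xi)=(5+\sqrt5)/3=2.412\cdots$, and we prove that the spectrum of $\ho$ is uncountable in every subinterval of $[2,(5+\sqrt5)/3]$. In the other direction, we prove that every number with $\ho(\xi)>2.565$ comes from the Fibonacci recurrence, so that only countably many such numbers exist.
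\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a real number of degree greater than $2$ or transcendental. This paper deals with the uniform exponent $\hl(\xi)$ of simultaneous rational approximation to $\xi$ and $\xi^2$, and with the uniform exponent $\ho(\xi)$ attached to polynomials of degree at most $2$ (see Section~\ref{sec:notation} for the definitions, and \cite{Bu} for a survey). Each determines the other, by Jarn\'{\i}k's identity \cite{Ja}
\begin{equation}\label{eq:jarnik}
\hl(\xi)=1-\frac1{\ho(\xi)}.
\end{equation}
Dirichlet's theorem and a result of Davenport and Schmidt \cite{DS} give $2\le\ho(\xi)\le\gamma^2$, where $\gamma=(1+\sqrt5)/2$. The value $2$ is taken by almost all numbers and, by the Subspace Theorem, by all algebraic numbers of degree at least $3$. Roy \cite{R1} discovered that the value $\gamma^2$ is taken as well. Bugeaud and Laurent \cite{BL} then computed the exponents of the Sturmian characteristic continued fractions, and Roy \cite{R2} showed that the \emph{spectrum} of $\ho$, that is, its set of values, is dense in $[2,\gamma^2]$. For constructions on other plane curves, see the recent paper of Moshchevitin \cite{Mo}.

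Po\"els \cite{Po} gathered the examples of \cite{R1,BL,R2} in a single class. To each sequence $\us=(s_k)_{k\ge1}$ of positive integers he associates a countable set $\Sturm(\us)$ of transcendental numbers. We need its definition only for the constant sequence $\mathbf 1$. Here and below, a point of $\bR^3$ is also viewed as a symmetric $2\times2$ matrix.

\begin{definition}[{\cite[Definition 1.9]{Po}}]\label{def:fibo}
A real number $\xi$, neither rational nor quadratic, belongs to $\Sturm(\mathbf 1)$ if some sequence $(\by_k)$ of primitive points of $\bZ^3$ converges projectively to $(1,\xi,\xi^2)$, satisfies $|\det\by_k|\le\norm{\by_k}^{1/\gamma^2+o(1)}$, and is such that $\by_{k+1}$ is proportional to $\by_k\Adj(\by_{k-2})\by_k$ for all large $k$.
\end{definition}

\begin{theorem}[Po\"els, {\cite[Theorem 1.3 and Corollary 1.5]{Po}}]\label{thm:poels}
Put $\sigma=\liminf_k 1/[s_{k+1};s_k,\dots,s_1]$. For each $\xi\in\Sturm(\us)$ there is $\delta\ge0$ such that $\ho(\xi)=1+(1-\delta)(1+\sigma)$, and Koksma's exponents satisfy $\ho^*(\xi)=\ho(\xi)$ and $\omega_2^*(\xi)=\omega_2(\xi)$. Moreover, there is $\ee>0$ such that $\ho(\xi)>\gamma^2-\ee$ implies $\xi\in\Sturm(\mathbf 1)$.
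\end{theorem}

The top of the spectrum is therefore countable, and one would like to know how far down this rigidity extends. Define
\[
\omega_c=\inf\big\{\omega\;;\;\textrm{only countably many $\xi$ satisfy $\ho(\xi)>\omega$}\big\}.
\]
By work of Cassaigne \cite{Ca}, the sequences $\us$ with $\sigma>\sigma_\infty=0.3867\cdots$ are ultimately periodic. Thus the whole Sturmian class contains only countably many numbers with $\ho(\xi)>2+\sigma_\infty$. Fischler \cite{F1,F2} studied much more general words with many palindromic prefixes. For them, the value of $\ho$ that can be read off from the palindromes again has $2+\sigma_\infty$ as its largest accumulation point. This suggests that $\omega_c=2+\sigma_\infty$. We show that $\omega_c$ is larger.

Our numbers come from particular words of Fischler's kind. We say that a set $\KK$ of integers $\ge7$ is \emph{spaced} if any two of its elements differ by at least $5$. We say that it is \emph{sparse} if, in addition, it is infinite and the differences of consecutive elements tend to infinity. Given a spaced set $\KK$, put
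\[
\psi(k)=\begin{cases}k-6&\textrm{if $k\in\KK$,}\\ k-2&\textrm{otherwise,}\end{cases}
\]
and define palindromes on the letters $a,b$ by taking for $\pi_0$ the empty word and
\begin{equation}\label{eq:words}
\pi_1=a,\quad\pi_2=aba,\quad\pi_{k+1}=\pi_k\,\pi_{\psi(k)}^{-1}\,\pi_k\quad(k\ge2).
\end{equation}
For $\KK=\emptyset$ these are the palindromic prefixes of the Fibonacci word. As in \cite{R2}, we substitute for the letters matrices whose determinants may be large.

\begin{definition}\label{def:adm}
Let $G=\mat5221$ and $D=\mat1004$. A pair $(A,B)$ is \emph{admissible} if it is of one of the following types.
\begin{enumerate}[label=\rm(\Roman*)]
\item $A=\mat2111$ and $B=G$.
\item $A=G^mD^nG^m$ and $B=G^mD^{n+q}G^m$, with integers $n\ge1$ and $m\ge q\ge1$.
\end{enumerate}
Let $\Phi$ be the morphism of monoids with $\Phi(a)=A$ and $\Phi(b)=B$. The symmetric matrices $\Phi(\pi_k)$ converge projectively to a point $(1,\xi,\xi^2)$ (Lemma~\ref{lem:xi}), and we write $\xi=\xi(A,B,\KK)$.
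\end{definition}

For the pair of type (I), the partial quotients of $\xi$ are $0$ followed by the word $\lim\pi_k$, in which $a$ is replaced by $1,1$ and $b$ by $2,2$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $(A,B)$ be admissible, let $\KK$ be sparse, and put $\xi=\xi(A,B,\KK)$. The quotient $\log\det\Phi(\pi_k)/\log\norm{\Phi(\pi_k)}$ has a limit $\delta$. If $\delta<1-3/\gamma^3$, then $\xi$ is transcendental and
\[
\ho(\xi)=1+(1-\delta)\frac{\gamma^3}3,\qquad
\hl(\xi)=\frac{(1-\delta)\gamma^3}{3+(1-\delta)\gamma^3}.
\]
\end{theorem}

\begin{corollary}\label{cor:numbers}
Uncountably many real numbers $\xi$ satisfy
\[
\ho(\xi)=\frac{5+\sqrt5}3=2.4120\cdots\AND\hl(\xi)=\frac{5+3\sqrt5}{20}=0.5854\cdots.
\]
\end{corollary}

\begin{corollary}\label{cor:spectrum}
Every non-empty open subinterval of $[2,(5+\sqrt5)/3]$ contains uncountably many points of the spectrum of $\ho$.
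\end{corollary}

The reason behind Theorem~\ref{thm:main} is arithmetic. Put $\by_k=\Phi(\pi_k)$ and take $K\in\KK$. Then $\norm{\by_{K+1}}$ is roughly $\norm{\by_K}^{1.944}$, a gap so wide that the points $\by_k$ alone give $\ho(\xi)\ge2.05\cdots$ at best. However, $\by_K$ and $\by_{K+1}$ are proportional modulo an integer of size about $\norm{\by_K}^{0.236}$ (Proposition~\ref{prop:key}). The plane they span thus contains many more integer points than the group they generate, and these extra points bridge the gap.

Our second result makes the last assertion of Theorem~\ref{thm:poels} explicit. The qualitative statement goes back to unpublished work of Fischler, and is deduced in \cite{Po} from a theorem of Po\"els and Roy \cite{PR}. Our proof uses the minimal points of \cite{DS} and Roy's bracket \cite{R1}, as theirs does.

\begin{theorem}\label{thm:rigid}
Let $\xi$ be a real number, neither rational nor quadratic, with $\ho(\xi)>2.565$. Then $\xi\in\Sturm(\mathbf 1)$. In particular, there are only countably many such numbers, and they satisfy $\ho^*(\xi)=\ho(\xi)$ and $\omega_2^*(\xi)=\omega_2(\xi)$.
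\end{theorem}

\begin{remarks}
Taken together, these results give
\[
\frac{5+\sqrt5}{3}\le\omega_c\le2.565 .
\]
They fall short of determining $\omega_c$, and they do not describe the spectrum between these two bounds. We do not expect the constant $2.565$ to be optimal. We do not know whether the lower bound is.
\end{remarks}

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:comb} contains the algebraic identities satisfied by the matrices $\Phi(\pi_k)$, and Section~\ref{sec:est} the estimates for their norms, determinants and contents. The exponents are computed in Section~\ref{sec:appl}, where we also prove Theorem~\ref{thm:rigid} and the corollaries.

\section{Notation}\label{sec:notation}

The norm of a point or of a matrix is the maximum of the absolute values of its entries. We identify $\bx=(x_0,x_1,x_2)$ with $\mat{x_0}{x_1}{x_1}{x_2}$, so that $\det\bx=x_0x_2-x_1^2$. The \emph{content} of a non-zero integer point is the greatest common divisor of its coordinates. Given $\xi\in\bR$, we put $\Xi=(1,\xi,\xi^2)$ and $L(\bx)=\norm{\bx\wedge\Xi}$.

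The exponent $\hl(\xi)$ is the supremum of the numbers $\lambda$ such that, for every large $Y$, some non-zero $\bx\in\bZ^3$ satisfies $\norm\bx\le Y$ and $L(\bx)\le Y^{-\lambda}$. Replacing $L(\bx)$ by $|\bx\cdot\Xi|$ defines $\ho(\xi)$. The exponents $\omega_2$, $\omega_2^*$ and $\ho^*$ occur only through Theorem~\ref{thm:poels}; see \cite{Bu} for their definitions.

Writing each point as a multiple of $\Xi$ plus a vector of norm $\asymp L(\cdot)$ gives the usual estimates
\begin{align}
\norm{\bx\wedge\by}&\ll\norm\bx L(\by)+\norm\by L(\bx),\qquad|\det\bx|\ll\norm\bx L(\bx),\label{eq:wedge}\\
|\bx\cdot\bz|&\ll\norm\bz L(\bx)+\norm\bx\,|\bz\cdot\Xi|,\label{eq:scalar}\\
|\bz\cdot\Xi|&\ll\norm\bz L(\bx)/\norm\bx\quad\textrm{if $\bx\ne0$ and $\bx\cdot\bz=0$,}\label{eq:normal}\\
|\det(\bx,\by,\bz)|&\ll\norm\bx L(\by)L(\bz)+\norm\by L(\bx)L(\bz)+\norm\bz L(\bx)L(\by).\label{eq:det3}
\end{align}
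The implied constants depend only on an upper bound for $|\xi|$.

We denote by $\Adj(\by)$ the adjugate of $\by$. Following \cite{R1}, we use the bracket
\begin{equation}\label{eq:bracket}
[\bx,\by]=\bx\,\Adj(\by)\,\bx=\Tr\big(\bx\Adj(\by)\big)\,\bx-\det(\bx)\,\by,
\end{equation}
which satisfies
\begin{equation}\label{eq:bracket-est}
\begin{aligned}
\norm{[\bx,\by]}&\ll\norm\bx^2L(\by)+\norm\by L(\bx)^2,\\
L([\bx,\by])&\ll\norm\bx L(\bx)L(\by)+\norm\by L(\bx)^2.
\end{aligned}
\end{equation}
To check this, apply a map $\bx\mapsto N\bx\,{}^t\!N$, with $N$ unipotent, which sends $\Xi$ to $(1,0,0)$. This map respects the bracket, and the coordinates of $[\bx,\by]$ are
\[
x_0^2y_2-2x_0x_1y_1+x_1^2y_0,\quad x_0x_1y_2-(x_0x_2+x_1^2)y_1+x_1x_2y_0,\quad x_1^2y_2-2x_1x_2y_1+x_2^2y_0 .
\]

Finally, as in \cite{Po}, we put $U(M)=(-m_{10},\,m_{00}-m_{11},\,m_{01})$ for a matrix $M=(m_{ij})_{0\le i,j\le1}$. For symmetric matrices $\bx,\by$, a direct computation gives
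\begin{equation}\label{eq:U}
U\big(\bx\Adj(\by)\big)=\by\wedge\bx.
\end{equation}

\section{Combinatorics of modified Fibonacci sequences of matrices}\label{sec:comb}

In this section and the next, $(A,B)$ is an admissible pair and $\KK$ is a spaced set. The capital letter $K$ denotes an element of $\KK$, unless otherwise stated.

\subsection{Words and matrices}

Suppose that $\pi_0,\dots,\pi_k$ are palindromes, each a prefix of the next. Then $\pi_k=v\,\pi_{\psi(k)}=\pi_{\psi(k)}\bar v$ for some word $v$, where $\bar v$ is the reversal of $v$. The word
\[
\pi_{k+1}=v\,\pi_{\psi(k)}\bar v=v\,\pi_k=\pi_k\bar v
\]
is again a palindrome, and it begins with $\pi_k$. So \eqref{eq:words} makes sense. We denote this word $v$ by $v_{k+1}$, and we put $v_1=a$, $v_2=ab$. Then $\pi_k=v_k\pi_{k-1}$ for each $k\ge1$, and
\begin{equation}\label{eq:v}
v_{k+1}=v_kv_{k-1}\quad(k\ge2,\ k\notin\KK),\qquad v_{K+1}=v_Kv_{K-1}\cdots v_{K-5}.
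\end{equation}
In particular $v_k$ is a proper prefix of $v_{k+1}$, and $|v_k|\gg\gamma^k$. Since $K-1$, $K-2$ and $K-4$ are not in $\KK$, the word $v_K$ equals $v_{K-1}v_{K-2}$, the word $v_{K-1}$ equals $v_{K-2}v_{K-3}$, and $v_{K-3}$ equals $v_{K-4}v_{K-5}$. Hence every additive function $f$ on words satisfies
\begin{equation}\label{eq:four}
f(v_{K+1})=2f(v_{K-1})+2f(v_{K-2})+2f(v_{K-3})=4f(v_{K-1}).
\end{equation}

Put $\by_k=\Phi(\pi_k)$, $\bw_k=\Phi(v_k)$ and $t_k=\Tr(\bw_k)$. The matrices $\by_k$ are symmetric, and
\begin{equation}\label{eq:w}
\bw_{k+1}=\by_{k+1}\by_k^{-1}=\by_k\by_{\psi(k)}^{-1}\qquad(k\ge2).
\end{equation}
Let $R=\bZ$ in type (I) and $R=\bZ[1/2]$ in type (II). All our determinants are powers of $4$. Dividing $\by_k$ and $\bw_k$ by the square roots of their determinants, we obtain matrices $\ty_k$ and $\tw_k$ of $\mathrm{SL}_2(R)$. We put $r_k=\Tr(\tw_k)$, which is $t_k$ times a unit of $R$.

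In type (II), the image by $\Phi$ of any non-empty word is congruent to $\mathrm{diag}(1,0)$ modulo $2$. So $t_k$ and the content of $U(\bw_k)$ are odd in that case. In both types, $\by_k$ is primitive.

\begin{lemma}\label{lem:rec}
For each $k\ge2$ we have
\begin{equation}\label{eq:CH}
\ty_{k+1}=r_{k+1}\ty_k-\ty_{\psi(k)}.
\end{equation}
If $k\ge3$ and neither $k$ nor $k-1$ is in $\KK$, then
\begin{equation}\label{eq:trace}
r_{k+1}=r_kr_{k-1}-r_{k-2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\ty_{k+1}=\tw_{k+1}^2\ty_{\psi(k)}$, the first formula follows from the Cayley--Hamilton theorem. For any $k\ge2$, the same theorem gives
\begin{equation}\label{eq:trace0}
\Tr(\tw_k\tw_{k-1})=r_kr_{k-1}-\Tr(\tw_{k-1}^{-1}\tw_k),
\end{equation}
and \eqref{eq:trace} follows from \eqref{eq:v}.
\end{proof}

\subsection{A key identity}

The next result explains the choice $\psi(K)=K-6$. It shows that $\ty_K$ and $\ty_{K-6}$ are congruent modulo $r_{K-1}$.

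\begin{proposition}\label{prop:key}
Let $K\in\KK$, and write $(x,y,z)=(r_{K-1},r_{K-2},r_{K-3})$. Then
\begin{align}
\ty_{K-6}&=\ty_K+x\,\big(z\,\ty_{K-2}-y\,\ty_{K-1}\big),\label{eq:key}\\
r_{K+1}&=2+x^2\big(xyz-y^2-z^2\big).\label{eq:keytrace}
\end{align}
\end{proposition}

\begin{proof}
Apply \eqref{eq:CH} with $k=K-4$, $K-2$ and $K-1$. This gives
\[
\ty_{K-6}=z\ty_{K-4}-\ty_{K-3},\quad\ty_{K-4}=x\ty_{K-2}-\ty_{K-1},\quad\ty_{K-3}=r_K\ty_{K-1}-\ty_K.
\]
Thus $\ty_{K-6}=\ty_K+xz\ty_{K-2}-(z+r_K)\ty_{K-1}$. Since $r_K=xy-z$ by \eqref{eq:trace}, we get \eqref{eq:key}.

The linear form $\bx\mapsto\Tr(\ty_K\Adj(\bx))$ takes the values $2$, $r_K$ and $r_{K+1}$ at $\ty_K$, $\ty_{K-1}$ and $\ty_{K-6}$ respectively. At $\ty_{K-2}$ it equals $\Tr(\tw_K\tw_{K-1})=xr_K-y$. Applying it to \eqref{eq:key}, we find $r_{K+1}=2+x\big((xz-y)r_K-yz\big)$, which is \eqref{eq:keytrace}.
\end{proof}

\begin{corollary}\label{cor:indep}
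For $k\ge2$, put $\Delta_k=\det(\ty_{k-2},\ty_{k-1},\ty_k)$. Then $\Delta_k\ne0$, and $\Delta_{k+1}=-\Delta_k$ whenever $k\notin\KK$.
\end{corollary}

\begin{proof}
The matrices $A$ and $B$ do not commute. In type (I) this is immediate. In type (II) it amounts to $D^nG^{2m}D^{n+q}\ne D^{n+q}G^{2m}D^n$, which is seen on an off-diagonal entry. So $\mathrm{Id}$, $A$ and $ABA$ are linearly independent, and $\Delta_2\ne0$. By \eqref{eq:CH} we have $\Delta_{k+1}=-\Delta_k$ for $k\notin\KK$. By \eqref{eq:CH} and \eqref{eq:key} we have $\Delta_{K+1}=-r_{K-1}r_{K-3}\Delta_K$, and the traces are positive.
\end{proof}

\section{Estimates for modified Fibonacci sequences of matrices}\label{sec:est}

In \S\ref{sub:norms} and in Proposition~\ref{prop:delta}, the implied constants are absolute.

\subsection{Norms and traces}\label{sub:norms}

Let $M$ and $M'$ be the images by $\Phi$ of non-empty words. Then $M$ is a product of non-negative matrices whose first and last factors are $G$ or $\mat2111$. So its entries are positive integers, and the ratio of any two of them is at most $25$. It follows that
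\begin{equation}\label{eq:mult}
\Tr(M)\asymp\norm{U(M)}\asymp\norm M\AND\norm{MM'}\asymp\norm M\norm{M'}.
\end{equation}
Each diagonal entry of $M$ is at least the product of the corresponding entries of its factors. Since the lower right entries of $A$ and $B$ are at least their determinants, we get
\begin{equation}\label{eq:detsmall}
1\le\det M\le\Tr(M).
\end{equation}

\begin{lemma}\label{lem:xi}
The sequence $(\by_k)$ converges projectively to a point $\Xi=(1,\xi,\xi^2)$ with $1/25\le\xi\le25$, and
\[
L(\by_k)\asymp\frac{\det\by_k}{\norm{\by_k}}\qquad(k\ge1).
\]
The number $\xi$ is neither rational nor quadratic if $L(\by_k)$ tends to $0$.
\end{lemma}

\begin{proof}
The cones spanned by the columns of the matrices $\by_k$ are nested. Their angles are $\asymp\det(\by_k)/\norm{\by_k}^2$, which tends to $0$ by \eqref{eq:detsmall}. So they shrink to a half-line, spanned by ${}^t(1,\xi)$ say. Let $k\ge1$ and write $\by_k=(y_0,y_1,y_2)$. Then ${}^t(1,\xi)$ is proportional to $\by_k\,{}^t(1,\eta)$ for some $\eta\in[1/25,25]$. Hence
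\[
|y_1-\xi y_0|=\frac{\eta\det\by_k}{y_0+\eta y_1}\AND|y_2-\xi y_1|=\frac{\det\by_k}{y_0+\eta y_1},
\]
which gives the estimate for $L(\by_k)$. Suppose that $L(\by_k)\to0$ and that $\bz\cdot\Xi=0$ with $\bz\in\bZ^3$. By \eqref{eq:scalar}, the integer $\bz\cdot\by_k$ vanishes for all large $k$. Then $\bz=0$ by Corollary~\ref{cor:indep}.
\end{proof}

We now put
\[
\theta_k=\log t_k\AND\eta_k=\log\det\bw_k\qquad(k\ge1).
\]
We have $0\le\eta_k\le\theta_k\le\theta_{k+1}$. The upper left entries of $A$ and $B$ are at least $\max\{2,t_1/50\}$, so that $\theta_k\gg|v_k|\theta_1\gg\gamma^k\theta_1$.

\begin{lemma}\label{lem:linear}
There is an absolute constant $c>0$ such that, for $k\ge2$,
\begin{align*}
\eta_{k+1}&=\eta_k+\eta_{k-1},&\theta_{k+1}&=\theta_k+\theta_{k-1}+\ee_k&&\textrm{if $k\notin\KK$,}\\
\eta_{k+1}&=4\eta_{k-1},&\theta_{k+1}&=4\theta_{k-1}+\ee_k&&\textrm{if $k\in\KK$,}
\end{align*}
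with $|\ee_k|\ll e^{-c\theta_k}$.
\end{lemma}

\begin{proof}
The formulas for $\eta_{k+1}$ follow from \eqref{eq:v} and \eqref{eq:four}. By \eqref{eq:mult}, the same computation gives $\ee_k\ll1$. As $q\le m$ in type (II), we also have $\theta_2\ll\theta_1$. Thus $\theta_{k+1}\ll\theta_k$ for all $k\ge1$.

Suppose that $k\notin\KK$. Since $v_{k-1}$ is a proper prefix of $v_k$, \eqref{eq:mult} gives $2\le\Tr(\tw_{k-1}^{-1}\tw_k)\asymp r_k/r_{k-1}$. So \eqref{eq:trace0} yields
\[
r_{k+1}=r_kr_{k-1}\big(1+O(r_{k-1}^{-2})\big).
\]
Suppose now that $k=K\in\KK$, and use the notation of Proposition~\ref{prop:key}. By the above we have $z\ll y$, $x\asymp yz$ and $yz=x(1+O(z^{-2}))$. So \eqref{eq:keytrace} yields $r_{K+1}=x^4(1+O(z^{-2}))$.

We conclude by noting that $r_j^2\ge t_j=e^{\theta_j}$ for each $j\ge1$, by \eqref{eq:detsmall}.
\end{proof}

\subsection{The parameter $\delta$}

Put $W_k=\theta_k\eta_{k-1}-\theta_{k-1}\eta_k$ for $k\ge2$. Lemma~\ref{lem:linear} gives
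\begin{equation}\label{eq:W}
W_{k+1}=\begin{cases}-W_k+\ee_k\eta_k&\textrm{if $k\notin\KK$,}\\-4W_k+\ee_k\eta_k&\textrm{if $k\in\KK$,}\end{cases}
\qquad\textrm{with}\quad\sum_{k\ge2}|\ee_k|\eta_k\ll1.
\end{equation}

\begin{proposition}\label{prop:delta}
The quotient $\eta_k/\theta_k$ converges to a number $\delta(\KK)$, and
\[
\Big|\delta(\KK)-\frac{\eta_k}{\theta_k}\Big|\ll\frac{1+|W_2|}{\theta_1^2}\,\gamma^{-k}\qquad(k\ge1).
\]
\end{proposition}

\begin{proof}
The set $\KK$ has at most $j/5$ elements below $j$. So \eqref{eq:W} gives $|W_j|\ll4^{j/5}(1+|W_2|)$, and $4^{1/5}<\gamma$. It remains to sum over $j>k$ the identity
\[
\frac{\eta_{j-1}}{\theta_{j-1}}-\frac{\eta_j}{\theta_j}=\frac{W_j}{\theta_j\theta_{j-1}},
\]
in which the denominator is $\gg\gamma^{2j}\theta_1^2$.
\end{proof}

\begin{proposition}\label{prop:cantor}
Let $J$ be a non-empty open subinterval of $(0,1)$. There is an admissible pair for which the numbers $\delta(\KK)$, with $\KK$ sparse, form an uncountable subset of $J$.
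\end{proposition}

\begin{proof}
Put $\kappa=2\log(3+2\sqrt2)$, and choose $\nu>0$ such that the number $\delta_0=\nu\log4/(\kappa+\nu\log4)$ lies in $J$. Take the pair of type (II) with $m$ large, $n=\lfloor\nu m\rfloor$ and $q=\lfloor\sqrt m\rfloor$. The entries of $G^m$ are $\asymp e^{\kappa m/2}$, so that
\begin{align*}
\eta_1&=n\log4,&\theta_1&=\kappa m+\eta_1+O(1),\\
\eta_2&=(2n+q)\log4,&\theta_2&=2\kappa m+\eta_2+O(1).
\end{align*}
Hence $W_2=-\kappa mq\log4+O(n+q)$ has order of magnitude $m^{3/2}$. Fix $m$ large enough. Then Proposition~\ref{prop:delta}, with $k=1$, shows that $\delta(\KK)\in J$ for every spaced set $\KK$. Moreover \eqref{eq:W} shows that $|W_k|\ge1$ for all $k$.

We claim that, if $\KK_0$ is a finite spaced set, then $\delta(\KK_0\cup\{K\})\ne\delta(\KK_0)$ for every large integer $K$. The two sets give the same numbers $\theta_k,\eta_k$ for $k\le K$. At each step $k$ outside the set considered, $\gamma\eta_k+\eta_{k-1}$ is multiplied by $\gamma$, and so is $\gamma\theta_k+\theta_{k-1}$, up to the error $\gamma\ee_k$. Therefore
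\[
\delta(\KK_0)=\frac{\gamma\eta_K+\eta_{K-1}}{\gamma\theta_K+\theta_{K-1}+\ee},\qquad
\delta(\KK_0\cup\{K\})=\frac{4\gamma\eta_{K-1}+\eta_K}{4\gamma\theta_{K-1}+\theta_K+\ee'},
\]
where $\theta_K\ee$ and $\theta_K\ee'$ tend to $0$ as $K\to\infty$, by Lemma~\ref{lem:linear}. The numerator of the difference of these two fractions is $(1-4\gamma^2)W_K+o(1)$. This proves the claim.

We now build a binary tree of finite spaced sets, starting from the empty set. The two children of $\KK_0$ are $\KK_0\cup\{K\}$ and $\KK_0\cup\{K,K'\}$. Here $K$ is at least twice as large as every element of $\KK_0$, and $K'\ge2K$ is so large that the two children have different values of $\delta$. By Proposition~\ref{prop:delta}, the values of $\delta$ at two spaced sets which agree below $k$ differ by $O(\gamma^{-k})$. So we may choose all later elements so large that, along any branch through one of the two children, $\delta$ changes by less than a third of that difference. The unions along the infinite branches are sparse sets, and they have pairwise distinct values of $\delta$.
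\end{proof}

\subsection{Estimates for the contents}

From now on $\KK$ is sparse and $\delta=\delta(\KK)$. Put $n_k=\log\norm{\by_k}$. By \eqref{eq:mult} and \eqref{eq:w} we have
\begin{equation}\label{eq:n}
\theta_{k+1}=n_{k+1}-n_k+O(1)=n_k-n_{\psi(k)}+O(1).
\end{equation}
Thus $n_k=\theta_1+\dots+\theta_k+O(k)$, while $\log\det\by_k=\eta_1+\dots+\eta_k$. Together with Lemma~\ref{lem:xi}, this gives
\begin{equation}\label{eq:L}
\det\by_k=\norm{\by_k}^{\delta+o(1)}\AND L(\by_k)=\norm{\by_k}^{-1+\delta+o(1)}.
\end{equation}

\begin{lemma}\label{lem:shape}
As $K$ tends to infinity in $\KK$, we have
\[
\theta_{K-1}=(\gamma^{-3}+o(1))\,n_K\AND\theta_{K+1}=(4\gamma^{-3}+o(1))\,n_K.
\]
As $k$ tends to infinity outside $\KK$, we have $\theta_{k+1}\le(0.7+o(1))\,n_k$.
\end{lemma}

\begin{proof}
The ratios $\rho_k=\theta_k/\theta_{k-1}\ge1$ are bounded. For $k\notin\KK$ they satisfy $\rho_{k+1}=1+1/\rho_k+o(1)$, hence $|\rho_{k+1}-\gamma|\le|\rho_k-\gamma|/\gamma+o(1)$. Since $\KK$ is sparse, $\rho_{K-j}$ tends to $\gamma$ for each fixed $j\ge0$. We also have $\theta_{k+2}\ge2\theta_k-O(1)$ for all $k$. So $n_K\sim\theta_K\sum_{j\ge0}\gamma^{-j}=\gamma^2\theta_K$ and $n_{K-1}\sim n_K/\gamma$. The first assertion follows.

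Let $k\notin\KK$ be large, and let $K$ be the last element of $\KK$ before $k$. By \eqref{eq:n}, it suffices to show that $n_k\le(10/3+o(1))n_{k-2}$. If $k=K+1$, then $n_k/n_{k-2}$ is close to $\gamma(1+4\gamma^{-3})<3.15$. Suppose that $k\ge K+2$. By \eqref{eq:n}, the quantity $n_j-n_{j-1}-n_{j-2}$ changes by $O(1)$ when we pass from an index $j\notin\KK$ to $j+1$. At $j=K+1$ it equals $(4\gamma^{-3}-\gamma^{-1}+o(1))n_K$, which is less than $n_K/3$. Hence
\[
n_k\le n_{k-1}+n_{k-2}+n_K/3+O(k).
\]
We conclude because $n_K\le n_{k-2}$ and $n_{k-1}\le2n_{k-2}+O(1)$.
\end{proof}

Let $V_{k+1}$ be the plane spanned by $\by_k$ and $\by_{k+1}$. By \eqref{eq:U} and \eqref{eq:w}, the point $U(\bw_{k+1})$ is orthogonal to it. Let $c_{k+1}$ be its content. Put $\bz_{k+1}=U(\bw_{k+1})/c_{k+1}$ and $h_{k+1}=\log\norm{\bz_{k+1}}$, so that $h_{k+1}=\theta_{k+1}-\log c_{k+1}+O(1)$.

\begin{proposition}\label{prop:height}
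We have $h_{k+1}\le(3\gamma^{-3}+o(1))\,n_k$ as $k$ tends to infinity, with equality when $k$ runs through $\KK$.
\end{proposition}

\begin{proof}
For $k\notin\KK$ this follows from Lemma~\ref{lem:shape}, since $0.7<3\gamma^{-3}=0.708\cdots$. Let $K\in\KK$ be large, and let $K'$ be the preceding element of $\KK$. By Lemma~\ref{lem:shape}, it suffices to prove that $\log c_{K+1}=\theta_{K-1}+o(n_K)$.

By \eqref{eq:U}, \eqref{eq:w} and \eqref{eq:key}, the point $U(\bw_{K+1})$ is the product of a unit of $R$ by
\[
\ty_K\wedge\ty_{K-6}=r_{K-1}\,Q,\qquad\textrm{where }Q=\ty_K\wedge\big(r_{K-3}\ty_{K-2}-r_{K-2}\ty_{K-1}\big).
\]
Recall that $c_{K+1}$ and the $t_j$ are odd when $R=\bZ[1/2]$. So $c_{K+1}=t_{K-1}c$, where $c$ is a positive integer which divides $Q$ in $R^3$. The scalar products of $Q$ with $\ty_{K-1}$ and $\ty_{K-2}$ are $\pm r_{K-3}\Delta_K$ and $\pm r_{K-2}\Delta_K$. By Corollary~\ref{cor:indep}, $\Delta_K$ is a unit of $R$ times the non-zero integer $\Delta=\det(\by_{K'-1},\by_{K'},\by_{K'+1})$. Thus $c$ divides $\Delta g$, where $g=\gcd(t_{K-2},t_{K-3})$.

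Suppose that $K'+4\le j\le K$ and that $g$ divides $t_j$ and $t_{j-1}$. By \eqref{eq:trace},
\[
r_{j-3}=r_{j-1}r_{j-2}-r_j\AND r_{j-4}=r_{j-2}r_{j-3}-r_{j-1},
\]
so $g$ divides $t_{j-3}$ and $t_{j-4}$ as well. By descent, $g$ divides some $t_j$ with $j\le K'+3$. Therefore $\log c\ll n_{K'}$, and this is $o(n_K)$ because $K-K'$ tends to infinity.
\end{proof}

\section{Applications to Diophantine approximation}\label{sec:appl}

\subsection{Computation of the exponents}

\begin{proposition}\label{prop:expo}
Let $(A,B)$ be admissible, let $\KK$ be sparse, and suppose that $\tau=(1-\delta)\gamma^3/3$ is greater than $1$. Then $\xi=\xi(A,B,\KK)$ is neither rational nor quadratic, and $\hl(\xi)=\tau/(1+\tau)$.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eq:L} and Lemma~\ref{lem:xi}. Write $\lambda=\tau/(1+\tau)$, $L_k=L(\by_k)$ and $H_k=\norm{\bz_k}$. We have $\lambda<1-\delta$, because $\gamma^3/3<1+\tau$. By \eqref{eq:L} and Proposition~\ref{prop:height},
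\begin{equation}\label{eq:HL}
H_{k+1}\le L_k^{-1/\tau+o(1)},\quad\textrm{with equality for $k\in\KK$.}
\end{equation}

\emph{Lower bound.} Fix $\lambda'$ with $0<\lambda'<\lambda$. Given a large $Y$, choose $k$ with $\norm{\by_k}\le Y<\norm{\by_{k+1}}$. If $L_k\le Y^{-\lambda'}$, then the point $\by_k$ is a solution for $Y$. Otherwise \eqref{eq:HL} gives $H_{k+1}\le Y^{1-\lambda}$, because $\lambda'/\tau<\lambda/\tau=1-\lambda$. The lattice $V_{k+1}\cap\bZ^3$ has covolume $\asymp H_{k+1}$. By Minkowski's theorem, it contains a non-zero point $\bx$ with $\norm\bx\le Y$ whose distance to the line $\bR\by_{k+1}$ is $\ll H_{k+1}/Y$. Then
\[
L(\bx)\ll\frac{H_{k+1}}Y+\frac{Y}{\norm{\by_{k+1}}}L_{k+1}\ll Y^{-\lambda},
\]
since $L_{k+1}\le\norm{\by_{k+1}}^{-\lambda}$. Hence $\hl(\xi)\ge\lambda'$.

\emph{Upper bound.} Suppose that $\hl(\xi)>\lambda$. Take a large $K\in\KK$ and put $Y=\ee H_{K+1}/L_K$, for a small constant $\ee>0$. By \eqref{eq:HL} we have $L_K=Y^{-\lambda+o(1)}$. So there is a non-zero $\bx\in\bZ^3$ with $\norm\bx\le Y$ and $L(\bx)<L_K$. Apply \eqref{eq:scalar}, and then \eqref{eq:normal} with the point $\by_{K+1}$. As $L_{K+1}\le L_K$, we get
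\[
|\bx\cdot\bz_{K+1}|\ll H_{K+1}L_K+\frac{YH_{K+1}L_{K+1}}{\norm{\by_{K+1}}}\ll H_{K+1}L_K+\frac{H_{K+1}^2}{\norm{\by_{K+1}}}.
\]
The first term tends to $0$ because $\tau>1$. So does the second, because $6\gamma^{-3}<1+4\gamma^{-3}$. Thus $\bx\in V_{K+1}$, and $\bx\wedge\by_K$ is an integer multiple of $\bz_{K+1}$. By \eqref{eq:wedge},
\[
\norm{\bx\wedge\by_K}\ll\ee H_{K+1}+\norm{\by_K}^{\delta+o(1)}.
\]
Since $\delta<1-3\gamma^{-3}<3\gamma^{-3}$, the left-hand side is less than $H_{K+1}$ if $\ee$ is small and $K$ is large. So $\bx$ is a non-zero integer multiple of the primitive point $\by_K$. This contradicts $L(\bx)<L_K$.
\end{proof}

\subsection{Numbers with a large exponent}\label{sub:rigid}

This subsection is independent of Sections~\ref{sec:comb} and~\ref{sec:est}, and we reuse their letters for the analogous objects. Put
\[
\tau=1.565\AND\lambda=\tau/(1+\tau).
\]
Let $\xi$ be neither rational nor quadratic, with $\ho(\xi)>1+\tau$. By \eqref{eq:jarnik} we have $\hl(\xi)>\lambda$.

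Let $(\bx_i)$ be a sequence of minimal points for $\Xi$, in the sense of \cite{DS}. These are primitive integer points, with $\norm{\bx_i}$ strictly increasing and $L(\bx_i)$ strictly decreasing, such that $L(\bx)\ge L(\bx_i)$ for each non-zero $\bx\in\bZ^3$ with $\norm\bx<\norm{\bx_{i+1}}$. For large $i$ we have
\begin{equation}\label{eq:min}
L(\bx_i)\le\norm{\bx_{i+1}}^{-\lambda}.
\end{equation}

We recall from \cite{DS} why $\det\bx_i\ne0$ for large $i$. Otherwise $\bx_i=\pm(q^2,qp,p^2)$ with $p,q\in\bZ$, and $|q\xi-p|\ll L(\bx_i)/|q|$. Write $\bx_{i-1}=(x_0,x_1,x_2)$. The integers $qx_1-px_0$ and $qx_2-px_1$ are $\ll|q|L(\bx_{i-1})\ll\norm{\bx_i}^{1/2-\lambda}$, so they vanish. Then $\bx_{i-1}$ is proportional to $\bx_i$, which is impossible.

By \eqref{eq:normal}, no plane contains all the $\bx_i$ from some index on. So there are infinitely many indices $i_1<i_2<\cdots$ at which $\bx_{i-1},\bx_i,\bx_{i+1}$ are linearly independent. Put $\by_k=\bx_{i_k}$. The points $\bx_i$ with $i_{k-1}\le i\le i_k$ span a plane $V_k$, and $V_k\cap V_{k+1}=\bR\by_k$. Let $\bz_k$ be a primitive integer point orthogonal to $V_k$, and put
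\[
n_k=\log\norm{\by_k},\quad\ell_k=-\log L(\by_k),\quad h_k=\log\norm{\bz_k},\quad u_k=-\log|\bz_k\cdot\Xi|.
\]

\begin{lemma}\label{lem:ineq}
The sequence $(h_k)$ tends to infinity. The following inequalities hold up to bounded error terms:
\begin{gather}
\tau h_{k+1}\le\ell_k\le n_k\le h_k+h_{k+1},\label{eq:i1}\\
\tau h_k\le h_{k+1}\le h_k/(\tau-1),\label{eq:i2}\\
u_k\ge2.49\,h_{k+1}.\label{eq:i3}
\end{gather}
\end{lemma}

\begin{proof}
Let $i=i_k$. The point $\bx_i\wedge\bx_{i+1}$ is a non-zero integer multiple of $\bz_{k+1}$. So \eqref{eq:wedge} and \eqref{eq:min} give $\norm{\bz_{k+1}}\ll L(\by_k)^{1-1/\lambda}$, which is the first inequality of \eqref{eq:i1}. The second follows from $\det\by_k\ne0$ and \eqref{eq:wedge}. The third holds because $\bz_k\wedge\bz_{k+1}$ is a non-zero integer multiple of $\by_k$. These three inequalities imply the upper bound in \eqref{eq:i2}.

Applying \eqref{eq:wedge} to $\by_{k-1}\wedge\by_k$, we get $\ell_{k-1}\le n_k-h_k\le h_{k+1}$. This shows that $h_k\to\infty$, and with \eqref{eq:i1} it gives the lower bound in \eqref{eq:i2}. Finally, \eqref{eq:normal} gives $u_k\ge n_k+\ell_k-h_k\ge(2\tau-1/\tau)h_{k+1}$, and $2\tau-1/\tau>2.49$.
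\end{proof}

Put $\bv_k=[\by_k,\by_{k+1}]$. For large $k$ this is a non-zero integer point, and it lies in $V_{k+1}$ by \eqref{eq:bracket}. We call $k$ \emph{regular} if $\bv_k$ is proportional to $\by_{k-2}$.

\begin{proposition}\label{prop:regular}
Every large integer $k$ is regular.
\end{proposition}

\begin{proof}
Let $a,b,c,d,\rho$ be the quotients of $h_k,h_{k-1},h_{k-2},h_{k-3},h_{k+2}$ by $h_{k+1}$. All the inequalities below are understood up to terms tending to $0$ as $k\to\infty$. By \eqref{eq:i2},
\[
a\le0.639,\quad b\le0.409,\quad d\le c\le0.261,\quad\tau\le\rho\le1.77,
\]
as well as $b\ge(\tau-1)a$ and $c\ge(\tau-1)b$. Put
\[
\zeta=2+2a-\tau\rho\AND\mu=2\tau-1-\rho\ge0.36.
\]
From \eqref{eq:bracket-est}, \eqref{eq:i1} and $\norm{\bv_k}\ge1$ we deduce that
\begin{equation}\label{eq:vk}
\frac{\log\norm{\bv_k}}{h_{k+1}}\le\zeta\AND\frac{\log L(\bv_k)}{h_{k+1}}\le-\mu.
\end{equation}

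\emph{Step 1. We have $\bv_k\in V_{k-2}$ for large $k$, and if $k$ is not regular, then}
\begin{equation}\label{eq:irreg}
\rho\ge2\tau-1-b.
\end{equation}
Let $j=k-2$ or $j=k-1$. By \eqref{eq:i3} we have $u_j/h_{k+1}\ge2.49\,b\ge1.4\,a$. On the other hand
\[
\zeta\le2+2a-\tau^2\le2a-0.449\le1.4\,a-0.06.
\]
So $\norm{\bv_k}\,|\bz_j\cdot\Xi|$ tends to $0$. By \eqref{eq:scalar} and \eqref{eq:vk}, the integer $\bv_k\cdot\bz_j$ can then be non-zero only if $h_j/h_{k+1}\ge\mu$. For $j=k-2$ this is excluded, since $c\le0.261$. Hence $\bv_k\in V_{k-2}$. If $k$ is not regular, then $\bv_k\notin V_{k-1}$, because $V_{k-2}\cap V_{k-1}=\bR\by_{k-2}$. So $b\ge\mu$, which is \eqref{eq:irreg}.

\emph{Step 2. There are infinitely many regular integers.}
Suppose not, and let $r=\liminf h_{k+1}/h_k$, so that $\tau\le r\le1.77$. Then \eqref{eq:irreg} holds for all large $k$, and it gives $r+r^{-2}\ge2\tau-1=2.13$. But $r+r^{-2}$ is increasing on $[\tau,1.77]$ and is less than $2.09$ at $1.77$, a contradiction.

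\emph{Step 3. If $k$ is large and $k-1$ is regular, then $k$ is regular.}
Suppose that this fails for infinitely many $k$. For such a $k$, the point $\by_{k-3}$ is proportional to $\bv_{k-1}$, so it lies in $V_k$. It is not in $V_k\cap V_{k+1}=\bR\by_k$, and therefore it is not proportional to $\bv_k\in V_{k+1}$. Both $\by_{k-3}$ and $\bv_k$ lie in $V_{k-2}$. Thus $\bv_k\wedge\by_{k-3}$ is a non-zero integer multiple of $\bz_{k-2}$. By \eqref{eq:wedge}, \eqref{eq:i1} and \eqref{eq:vk},
\[
c\le\max\{\zeta-\tau c,\ c+d-\mu\}.
\]
Since $d-\mu\le-0.09$, we obtain $\zeta\ge(1+\tau)c\ge(\tau^2-1)b$. Using \eqref{eq:irreg} to bound $\zeta$ from above, we find
\[
2+2a+(1+\tau-\tau^2)\,b\ge\tau(2\tau-1)=3.33345.
\]
The left-hand side is at most $2+1.278+0.116\times0.409<3.326$. This is a contradiction.

The proposition follows from Steps 2 and 3.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
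The limit $\delta$ exists by \eqref{eq:L}. The condition $\delta<1-3/\gamma^3$ is the hypothesis of Proposition~\ref{prop:expo}, which gives $\hl(\xi)$. Then \eqref{eq:jarnik} gives $\ho(\xi)$. Since $\xi$ is neither rational nor quadratic and $\ho(\xi)>2$, it is transcendental by the Subspace Theorem (see \cite[Theorem 2.4]{BL}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:numbers}]
Take the pair of type (I). Then $\delta=0$, and $1+\gamma^3/3=(5+\sqrt5)/3$. It remains to show that, for some $k_0$, distinct sparse subsets $\KK,\KK'$ of $[k_0,\infty)$ give distinct numbers.

Let $K$ be the least element of their symmetric difference, say $K\in\KK$, and let $(\by_k)$ and $(\by_k')$ be the two sequences. They agree for $k\le K$. By \eqref{eq:CH}, \eqref{eq:key} and Corollary~\ref{cor:indep},
\[
\det(\by_K,\by_{K+1}',\by_{K+1})=\det(\by_K,\by_{K-2},\by_{K-6})=\pm r_{K-1}r_{K-2}\Delta_K
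\]
is a non-zero integer. Suppose that the two numbers are equal. Then each of the three points on the left satisfies $L(\by)\asymp\norm\by^{-1}$, by Lemma~\ref{lem:xi}. So \eqref{eq:det3} and \eqref{eq:n} give
\[
1\ll\frac{\norm{\by_{K+1}}}{\norm{\by_K}\norm{\by_{K+1}'}}\asymp\frac{\norm{\by_{K-2}}}{\norm{\by_K}\norm{\by_{K-6}}}\le\frac1{\norm{\by_{K-6}}},
\]
with absolute constants. This is impossible if $k_0$ is large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectrum}]
The map $\delta\mapsto1+(1-\delta)\gamma^3/3$ is a homeomorphism from $(0,1-3/\gamma^3)$ onto $(2,(5+\sqrt5)/3)$. Combine Proposition~\ref{prop:cantor} with Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We use the points $\by_k$ of \S\ref{sub:rigid}. They are primitive, they converge projectively to $\Xi$, and they are invertible for large $k$. By Proposition~\ref{prop:regular}, $\by_{k-2}$ is proportional to $\by_k\by_{k+1}^{-1}\by_k$ for large $k$. Equivalently, $\by_{k+1}$ is proportional to $\by_k\Adj(\by_{k-2})\by_k$. By \eqref{eq:i1} and \eqref{eq:i2},
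\[
\ell_k\ge\frac{\tau^2}{1+\tau}\,n_k-O(1)\ge0.95\,n_k-O(1).
\]
So $|\det\by_k|\ll\norm{\by_k}^{0.05}$ by \eqref{eq:wedge}. All the conditions of Definition~\ref{def:fibo} hold, and $\xi\in\Sturm(\mathbf 1)$. The remaining assertions follow from Theorem~\ref{thm:poels} and the countability of $\Sturm(\mathbf 1)$.
\end{proof}

\end{document}
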